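\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\gren}{gren}
\DeclareMathOperator{\var}{var}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\UU}{\mathbb U}
\newcommand{\Sb}{\mathbb S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\md}{\mathrm{mod}}

\title{A short proof of the limit theorem for linear functionals\\
of the Grenander estimator under misspecification}
\author{Claude}
\date{Autonomous unpublished manuscript}

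\begin{document}
\maketitle

\begin{abstract}
Jankowski [\emph{Ann. Statist.} \textbf{42} (2014) 625--653] found the
limiting distribution of linear functionals of the Grenander estimator
when the true density need not be decreasing. We give a short proof of
this theorem from two elementary facts. The first is a pathwise limit
for the least concave majorant, which holds for the same reason at
curved, flat and misspecified points. The second is a pointwise second
moment bound, obtained from Doob's inequality. The proof applies to
every density on the half-line, so the original assumptions of bounded
support, smoothness, positivity and finitely many flat pieces are not
needed. The conditions on the functional are weakened as well.
\end{abstract}

\section{Introduction}\label{sec:intro}

The maximum likelihood estimator of a decreasing density on
$[0,\infty)$ is the left derivative $\hat f_n$ of the least concave
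majorant $\widehat F_n$ of the empirical distribution function $\FF_n$
[\citet{Grenander}]. Its error is of order $n^{-1/3}$ at a point where
the true density has a negative derivative [\citet{Rao}], and of order
$n^{-1/2}$ inside an interval where the density is constant
[\citet{Groeneboom}; \citet{CD}]. The estimator also converges when the
true density $f_0$ is not decreasing. Its limit is then the
Kullback--Leibler (KL) projection $\hat f_0$, which is the left
derivative of the least concave majorant $\widehat F_0$ of the true
distribution function $F_0$ [\citet{Patilea}].

\citet{J} studied, in this misspecified setting, the functionals
\[
 \hat\mu_n(g)=\int_0^\infty g(x)\hat f_n(x)\,dx
 \quad\text{and}\quad
 \hat\mu_0(g)=\int_0^\infty g(x)\hat f_0(x)\,dx .
\]
Her Theorem 3.1 shows that $\sqrt n(\hat\mu_n(g)-\hat\mu_0(g))$
converges to a Gaussian variable plus an independent term coming from
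the flat parts of $\hat f_0$. On these parts, $g$ need only belong to
$L_\beta$ for some $\beta>2$. The proof treats three kinds of region in
turn. Curved regions are handled by the theorem of \citet{KW}.
Well-specified flat regions require the switching relation, exponential
tail bounds, a Poisson limit at the boundary, and a tightness argument
in $L_\alpha$, $\alpha<2$. The tail bounds and the boundary limit are
then derived again for misspecified regions.

Later work has relaxed the assumptions when $f_0$ is decreasing.
\citet{Sohl} proved uniform central limit theorems for classes of
functionals with Gaussian limits. \citet{BF}, following \citet{BM},
computed the directional derivative of the least concave majorant at a
concave function. \citet{MS} combined this derivative with integration
by parts, which gives a simple treatment of $g$ of bounded variation.
These results cover neither misspecification nor general
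$g\in L_\beta$. To our knowledge, the original proof has remained the
only one of the full theorem.

Here we prove the full theorem in two steps. In
Section~\ref{sec:point}, we subtract a supporting line of
$\widehat F_0$ and read off the pathwise limit of
$\sqrt n(\widehat F_n-\widehat F_0)$. Concavity then gives the limit of
$\sqrt n(\hat f_n-\hat f_0)$ on the flat parts, and Jankowski's
pointwise theorem follows at once. To integrate this limit against $g$,
we show that if $\hat f_0=q$ on a maximal flat interval $(a,b)$, then
\begin{equation}\label{eq:intro}
 n\,E\bigl(\hat f_n(x)-q\bigr)^2\le \frac{4q}{x-a}+\frac{4q}{b-x}
 \qquad\text{for all } n\ge1 \text{ and } x\in(a,b).
\end{equation}
The bound holds right up to the end points, and $f_0$ enters it only
through $q$, $a$ and $b$. For this reason neither the boundary nor the
misspecified regions need separate treatment, and uniform integrability
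takes the place of tightness. The theorem is stated in
Section~\ref{sec:linear} and proved in Section~\ref{sec:proofs}. Beyond
basic measure theory and convexity, we use only Donsker's theorem (in
its almost sure form) and Doob's $L_2$ inequality.

Several of the ideas have precedents. Proposition~\ref{prop:path} is a
pointwise version, at a nonconcave function, of the derivative in
\citet{BF}. Its proof is the usual compactness argument for
differentiating an optimal value; see, for example, \citet{Shapiro}. The
integration by parts appears in \citet{J} and \citet{MS}. The martingale
behind \eqref{eq:intro} was used for tail bounds by \citet{GHL} and
\citet{J}, and \citet{Zhang} obtained moment bounds in isotonic
regression from maximal inequalities in a similar way. The local
averages $\bar g$ and the splitting of the Brownian bridge are taken
from \citet{J}.

\section{The KL projection and convergence at a point}\label{sec:point}

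Let $K\subset[0,\infty)$ be closed and nonempty, and let $h$ be a
function on $K$ which lies below some line. For $x$ in the convex hull
of $K$, the least concave majorant of $h$ is
\[
 \lcm_K(h)(x)=\inf\{L(x): L \text{ affine},\ L\ge h \text{ on } K\},
\]
and $\gren_K(h)$ denotes its left derivative. We omit the subscript when
$K=[0,\infty)$. We need two standard properties.
\begin{itemize}
\item[(M1)] $\lcm_K(h)$ is increasing in $h$ and in $K$, and commutes
with multiplication by positive constants and with addition of affine
functions. Hence $|\lcm_K(h)-\lcm_K(k)|\le\sup_K|h-k|$, which is the
lemma of \citet{Marshall}.
\item[(M2)] If $h$ is bounded and continuous, then $\lcm_K(h)$ is
continuous and equals $h$ at the finite end points of its domain. It is
affine near each point where it does not touch $h$, and in particular
near each point outside $K$.
\end{itemize}
Property (M1) is immediate. For (M2), consider a steep line passing just
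above $h$ at an end point, and note that near a point without contact
the majorant may be replaced by a short chord.

Let $f_0$ be any density on $[0,\infty)$. Then
$\widehat F_0=\lcm(F_0)$ is a continuous concave distribution function,
with density $\hat f_0=\gren(F_0)$. The well-specified and misspecified
sets are
\[
 \cW=\{x\ge0:\widehat F_0(x)=F_0(x)\},\qquad
 \cM=\{x\ge0:\widehat F_0(x)>F_0(x)\}.
\]
Put $B=\inf\{x:\widehat F_0(x)=1\}\le\infty$ and $\cS_0=(0,B)$, so that
$\widehat F_0$ is strictly increasing on $\cS_0$. Let $I_j=(a_j,b_j)$ be
the maximal open subintervals of $\cS_0$ on which $\hat f_0$ is
constant. They are bounded, and there are at most countably many. Write
$q_j>0$ for the value of $\hat f_0$ on $I_j$, and set
\[
 p_j=q_j(b_j-a_j),\qquad K_j=[a_j,b_j]\cap\cW,\qquad
 \cS_f=\bigcup_j I_j,\qquad \cS_c=\cS_0\setminus\cS_f .
\]
By (M2), every point of $[0,\infty)$ outside $\cS_f$ belongs to $\cW$.
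In particular $a_j,b_j\in K_j$, $p_j=F_0(b_j)-F_0(a_j)$, and the
observations lie in $\cS_0$ almost surely.

Our theorems concern only distributions, so we are free to choose the
probability space. By Donsker's theorem and Skorokhod's construction
[\citet{SW}, Theorem 3.1.1], there is a space carrying a Brownian bridge
$\UU$ and, for each $n$, independent uniform variables
$\xi_{n1},\dots,\xi_{nn}$, whose empirical distribution function $\GG_n$
satisfies
\[
 \sup_{0\le t\le1}\bigl|\sqrt n(\GG_n(t)-t)-\UU(t)\bigr|\to0
 \qquad\text{almost surely.}
\]
Take the observations to be $F_0^{-1}(\xi_{ni})$. Then
$\FF_n=\GG_n\circ F_0$, and $\UU_n=\sqrt n(\FF_n-F_0)$ converges
uniformly to $\UU_{F_0}=\UU\circ F_0$. With $\widehat F_n=\lcm(\FF_n)$
and $\hat f_n=\gren(\FF_n)$, define
\[
 \HH_n=\sqrt n(\widehat F_n-\widehat F_0),\qquad
 \Sb_n=\sqrt n(\hat f_n-\hat f_0),\qquad
 \Sb=\gren_{K_j}(\UU_{F_0})\ \text{ on } I_j .
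\]

\begin{proposition}\label{prop:path}
Almost surely, the functions $\HH_n$ are uniformly bounded, and
\[
 \HH_n(x)\to
 \begin{cases}
 \UU_{F_0}(x), & x\in\cS_c,\\
 \lcm_{K_j}(\UU_{F_0})(x), & x\in I_j .
 \end{cases}
\]
Moreover, $\Sb_n(x)\to\Sb(x)$ at each $x\in I_j$ where
$\lcm_{K_j}(\UU_{F_0})$ is differentiable, and hence at all but
countably many points of $\cS_f$.
\end{proposition}

\begin{proof}
Boundedness follows from (M1), which gives $|\HH_n|\le\sup|\UU_n|$. Fix
$x\in\cS_0$, and let $\ell$ be a supporting line of $\widehat F_0$ at
$x$; its slope is positive. Put $\Delta=\ell-F_0\ge0$ and
$K=\{z\ge0:\Delta(z)=0\}$. The set $\{\widehat F_0=\ell\}$ is a compact
interval, possibly a single point, and its end points lie in $K$. If
$x\in I_j$, then $K=K_j$. If $x\in\cS_c$, then $x$ is one of the end
points, and $\lcm_K(\UU_{F_0})(x)=\UU_{F_0}(x)$ by (M2). In both cases,
then, we must show that $\HH_n(x)\to\lcm_K(\UU_{F_0})(x)$.

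By (M1),
\begin{equation}\label{eq:tilt}
 \HH_n(x)=\lcm(\UU_n-\sqrt n\Delta)(x)
 =\lcm(\UU_{F_0}-\sqrt n\Delta)(x)+o(1).
\end{equation}
The last majorant is at least $\lcm_K(\UU_{F_0})(x)$, because $\Delta=0$
on $K$. Conversely, let $L$ be affine with $L>\UU_{F_0}$ on $K$. The
closed sets
\[
 \{z\ge0:\UU_{F_0}(z)-\sqrt n\Delta(z)\ge L(z)\}
\]
decrease with $n$ and have empty intersection. They are bounded for
large $n$, since $\Delta$ grows linearly. They are therefore eventually
empty, and \eqref{eq:tilt} gives $\limsup\HH_n(x)\le L(x)$. Taking the
infimum over $L$ proves the convergence of $\HH_n(x)$.

Finally, $\HH_n$ is concave on $I_j$, because $\widehat F_0$ is affine
there. Thus, for $x\in I_j$ and small $\delta>0$,
\[
 \frac{\HH_n(x+\delta)-\HH_n(x)}{\delta}\le\Sb_n(x)\le
 \frac{\HH_n(x)-\HH_n(x-\delta)}{\delta}.
\]
Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

This already contains the pointwise result of \citet{J}, Theorem 2.4.

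\begin{corollary}\label{cor:point}
Let $x_0\in\cM$, and let $I_j$ be the interval containing $x_0$. Then
\[
 \sqrt n\bigl(\hat f_n(x_0)-\hat f_0(x_0)\bigr)\Rightarrow
 \gren_{K_j}(\UU_{F_0})(x_0).
\]
If $K_j=\{a_j,b_j\}$, the limit is normal with mean zero and variance
$q_j\{(b_j-a_j)^{-1}-q_j\}$.
\end{corollary}

\begin{proof}
Since $x_0\notin K_j$, the majorant $\lcm_{K_j}(\UU_{F_0})$ is affine
near $x_0$, and Proposition~\ref{prop:path} applies. If
$K_j=\{a_j,b_j\}$, its slope is
$\{\UU_{F_0}(b_j)-\UU_{F_0}(a_j)\}/(b_j-a_j)$, which has variance
$p_j(1-p_j)/(b_j-a_j)^2$.
\end{proof}

\section{Linear functionals at rate $\sqrt n$}\label{sec:linear}

Let $g:\cS_0\to\mathbb R$ be measurable, and integrable on each $I_j$.
As in \citet{J}, define
\[
 g_j(u)=g\bigl(a_j+(b_j-a_j)u\bigr),\qquad
 \bar g_j=\int_0^1g_j(u)\,du,\qquad
 \bar g=\begin{cases} g&\text{on }\cS_c,\\ \bar g_j&\text{on }I_j.\end{cases}
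\]
We make two assumptions.
\begin{itemize}
\item[(A1)] $\bar g$ agrees almost everywhere with a function of bounded
variation on $\cS_0$.
\item[(A2)] $\displaystyle\sum_j\sqrt{p_j}\int_0^1
\frac{|g_j(u)-\bar g_j|}{\sqrt{u(1-u)}}\,du<\infty$.
\end{itemize}
Under (A1) we identify $\bar g$ with its right-continuous version. The
Wiener integral $\int_{\cS_0}\bar g\,d\UU_{F_0}$ is then equal to
$-\int_{\cS_0}\UU_{F_0}\,d\bar g$, and is normal with mean zero and
variance $\var_{f_0}(\bar g(X))$.

For a process $\UU_j$ on $[0,1]$, let $\UU_j^{\md}(u)=\UU_j(u)$ if
$a_j+(b_j-a_j)u\in K_j$, and let $\UU_j^{\md}(u)=-\infty$ otherwise. We
write $\gren(\UU_j^{\md})$ for the left derivative of its least concave
majorant on $[0,1]$. This is the majorant of $\UU_j$ over the rescaled
copy of $K_j$.

\begin{theorem}\label{thm:main}
Let $f_0$ be any density on $[0,\infty)$, and let $g$ satisfy
\textup{(A1)} and \textup{(A2)}. Let $\UU,\UU_1,\UU_2,\dots$ be
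independent Brownian bridges. Then
\begin{equation}\label{eq:main}
 \sqrt n\bigl(\hat\mu_n(g)-\hat\mu_0(g)\bigr)\Rightarrow
 \int_{\cS_0}\bar g\,d\UU_{F_0}
 +\sum_j\sqrt{p_j}\int_0^1g_j(u)\gren(\UU_j^{\md})(u)\,du,
\end{equation}
where the integrals over $[0,1]$ and the sum converge absolutely, almost
surely. The first term is unchanged if $F_0$ is replaced by
$\widehat F_0$. If $K_j=\{a_j,b_j\}$, then $\gren(\UU_j^{\md})\equiv0$.
\end{theorem}

Theorem 3.1 of \citet{J} has the same conclusions, under the following
conditions: (S) $f_0$ has bounded support; (C) $f_0'$ is bounded on
$\cS_c$; (P) $f_0$ is bounded away from zero on its support; (F) there
are finitely many intervals $I_j$; (G1) $g$ is absolutely continuous on
the curved part, with $\int_{\cS_c}|g'|<\infty$; and (G2)
$g\in L_\beta(\cS_f)$ for some $\beta>2$.

These conditions imply ours. By (F), $\cS_c$ is a finite union of
intervals and points, so (G1) gives (A1). The function
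$\{u(1-u)\}^{-1/2}$ belongs to $L_\alpha(0,1)$ for every $\alpha<2$, so
(F), (G2) and H\"older's inequality give (A2). Conditions (S), (C) and
(P) are not used.

\begin{remark}
Every $g$ of bounded variation satisfies (A1) and (A2), whatever the
density $f_0$. Indeed, it suffices to consider bounded monotone $g$.
Then $\bar g$ is bounded and monotone, and the sum in (A2) is at most
$\pi$ times the variation of $g$. For example, take $f_0(x)=xe^{-x}$,
which violates both (S) and (P). There is a single flat interval
$(0,b)$, where $b>0$ solves $e^b=1+b+b^2$, and $K_1=\{0,b\}$. The limit
in \eqref{eq:main} is therefore Gaussian.
\end{remark}

\begin{remark}
The exponent $\beta>2$ in (G2) matters only at the ends of the flat
intervals. Inside them, (A2) asks only for local integrability. Thus,
under (F), the theorem applies to $g(x)=|x-c|^{-3/4}$ with $c\in\cS_f$,
although this function is not in $L_2(\cS_f)$.
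\end{remark}

\section{Conclusion}

The two terms in \eqref{eq:main} arise from writing
$g=\bar g+(g-\bar g)$. The first part sees $\widehat F_n$ only at points
of $\cS_c$, where it is asymptotically equivalent to $\FF_n$. The second
part sees $\hat f_n$ only on the flat intervals, where \eqref{eq:intro}
controls it. Misspecification affects the argument only through the
contact sets $K_j$. We do not claim that (A1) and (A2) are necessary,
and we have not considered the entropy functional, for which \citet{J}
gives a separate argument.

\section{Proofs for Section~\ref{sec:linear}}\label{sec:proofs}

We continue to work on the probability space of Section~\ref{sec:point}.

\subsection{A moment bound on the flat intervals}

Define a weight on $\cS_f$ by
\[
 w(x)=\Bigl(\frac{q_j}{x-a_j}+\frac{q_j}{b_j-x}\Bigr)^{1/2},
 \qquad x\in I_j .
\]

\begin{lemma}\label{lem:moment}
For all $n\ge1$ and $x\in\cS_f$, we have $E\,\Sb_n(x)^2\le4w(x)^2$.
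\end{lemma}

\begin{proof}
For $0\le r<t\le1$, let $R(r,t)=\{\GG_n(t)-\GG_n(r)\}/(t-r)$. This
variable has mean one and variance at most $1/\{n(t-r)\}$. Given the
sample points outside $(r,t]$, those inside are independent and uniform
on $(r,t]$. Hence $R(r,t)$ is a martingale as the interval shrinks with
one end held fixed. Doob's $L_2$ inequality, applied for fixed $r$ and
for fixed $t$ respectively, gives
\begin{equation}\label{eq:doob}
 E\sup_{t:\,t-r\ge s}\bigl(R(r,t)-1\bigr)^2\le\frac4{ns},\qquad
 E\sup_{r:\,t-r\ge s}\bigl(R(r,t)-1\bigr)^2\le\frac4{ns}.
\end{equation}

Fix $x\in I_j$, and drop the index $j$. The graph of $\widehat F_n$ is a
polygon with vertices on the graph of $\FF_n$, and it ends in a
horizontal ray on which $\widehat F_n=\FF_n=1$. Its supporting line at
$x$ with slope $\hat f_n(x)$ therefore lies above $\FF_n$, and touches
$\FF_n$ at points $y<x\le z$. Consequently,
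\[
 \frac{\FF_n(b)-\FF_n(y)}{b-y}\le\hat f_n(x)\le
 \frac{\FF_n(z)-\FF_n(a)}{z-a}.
\]
Now $\FF_n=\GG_n\circ F_0\le\GG_n\circ\widehat F_0$, with equality at
$a$ and $b$. Also, by concavity,
\[
 \widehat F_0(b)-\widehat F_0(y)\ge q(b-y),\qquad
 \widehat F_0(z)-\widehat F_0(a)\le q(z-a).
\]
It follows that
\[
 R\bigl(\widehat F_0(y),\widehat F_0(b)\bigr)\le\frac{\hat f_n(x)}{q}\le
 R\bigl(\widehat F_0(a),\widehat F_0(z)\bigr).
\]
The interval on the left has the fixed upper end $\widehat F_0(b)$, and
length at least $q(b-x)$. The interval on the right has the fixed lower
end $\widehat F_0(a)$, and length at least $q(x-a)$. By \eqref{eq:doob},
\[
 E\Bigl(\frac{\hat f_n(x)}{q}-1\Bigr)^2\le
 \frac{4}{nq(b-x)}+\frac{4}{nq(x-a)}.
\]
Multiplying by $nq^2$ completes the proof.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write
\begin{equation}\label{eq:split}
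 \sqrt n\bigl(\hat\mu_n(g)-\hat\mu_0(g)\bigr)
 =\int_{\cS_0}\bar g\,\Sb_n\,dx+\int_{\cS_f}(g-\bar g)\,\Sb_n\,dx .
\end{equation}
Here $\hat\mu_0(g)$ is finite by (A1) and (A2), and the last integral
exists almost surely by Step 2 below.

\emph{Step 1: the first integral.} The function $\HH_n$ is the primitive
of $\Sb_n$, and it tends to zero at both ends of $\cS_0$. The finite
signed measure $d\bar g$ is carried by $\cS_c$, because $\bar g$ is
constant on each $I_j$. Integration by parts,
Proposition~\ref{prop:path} and bounded convergence give, almost surely,
\begin{equation}\label{eq:gauss}
 \int_{\cS_0}\bar g\,\Sb_n\,dx=-\int_{\cS_c}\HH_n\,d\bar g
 \ \to\ -\int_{\cS_c}\UU_{F_0}\,d\bar g=\int_{\cS_0}\bar g\,d\UU_{F_0}.
\end{equation}
Since $F_0=\widehat F_0$ on $\cS_c$, we may replace $F_0$ by
$\widehat F_0$ in the limit.

\emph{Step 2: the second integral.} Let $\nu$ be the product of the
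underlying probability measure and the measure $|g-\bar g|\,w\,dx$ on
$\cS_f$. Substituting $x=a_j+(b_j-a_j)u$ shows that the total mass of
$\nu$ is the sum in (A2), so $\nu$ is finite. The sequence $\Sb_n/w$ is
bounded in $L_2(\nu)$ by Lemma~\ref{lem:moment}, and is therefore
uniformly integrable. By Proposition~\ref{prop:path}, it converges
$\nu$-almost everywhere to $\Sb/w$. Hence $\Sb/w\in L_1(\nu)$, and the
convergence holds in $L_1(\nu)$. That is,
\begin{equation}\label{eq:L1}
 E\int_{\cS_f}|g-\bar g|\,|\Sb|\,dx<\infty
 \quad\text{and}\quad
 E\int_{\cS_f}|g-\bar g|\,|\Sb_n-\Sb|\,dx\to0 .
\end{equation}
Thus \eqref{eq:split} converges in probability to the limit in
\eqref{eq:gauss} plus $\sum_j\int_{I_j}(g-\bar g_j)\,\Sb\,dx$.

\emph{Step 3: the form of the limit.} Put $r_j=F_0(a_j)$ and
\[
 \UU_j(u)=p_j^{-1/2}\bigl\{\UU(r_j+p_ju)-(1-u)\UU(r_j)-u\,\UU(r_j+p_j)\bigr\},
 \qquad u\in[0,1].
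\]
If $x=a_j+(b_j-a_j)u$ lies in $K_j$, then
$F_0(x)=\widehat F_0(x)=r_j+p_ju$. On $K_j$, therefore, $\UU_{F_0}(x)$
differs from $\sqrt{p_j}\,\UU_j(u)$ by an affine function of $x$. By
(M1),
\[
 \Sb(x)=c_j+\frac{\sqrt{p_j}}{b_j-a_j}\gren(\UU_j^{\md})(u),
 \qquad x\in I_j,
\]
where $c_j$ does not depend on $x$. By (M2), the majorant of
$\UU_j^{\md}$ is continuous and vanishes at $0$ and $1$. Its derivative
thus has integral zero, and is identically zero if $K_j=\{a_j,b_j\}$.
Since $g_j-\bar g_j$ also has integral zero,
\[
 \int_{I_j}(g-\bar g_j)\,\Sb\,dx
 =\sqrt{p_j}\int_0^1g_j(u)\gren(\UU_j^{\md})(u)\,du .
\]
These integrals and their sum converge absolutely by \eqref{eq:L1}.

It remains to check independence. The covariance $\min(s,t)-st$ of
$\UU(s)$ and $\UU(t)$ is affine in $s\in[r_j,r_j+p_j]$ whenever
$t\notin(r_j,r_j+p_j)$. The Gaussian process $\UU_j$ is therefore
uncorrelated with every such $\UU(t)$, and the same formula shows that
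its own covariance is $\min(u,v)-uv$. The intervals $(r_j,r_j+p_j)$ are
disjoint, so the $\UU_j$ are independent Brownian bridges, jointly
independent of the values of $\UU$ outside these intervals. The limit in
\eqref{eq:gauss} depends only on those values, because $F_0$ agrees on
$\cS_c$ with the strictly increasing function $\widehat F_0$. In that
term we may thus replace $\UU$ by a bridge independent of all the
$\UU_j$, which gives \eqref{eq:main}.
\end{proof}

\begin{remark}
For $1\le\alpha<2$, repeat Step 2 with the finite measure $w^\alpha\,dx$
on $I_j$ in place of $|g-\bar g|\,w\,dx$. This gives
$E\int_{I_j}|\Sb_n-\Sb|^\alpha\,dx\to0$. The weak convergence in
$L_\alpha$ on which the proof in \citet{J} is built therefore follows
from the same two facts.
\end{remark}

\begin{thebibliography}{99}

\bibitem[Beare and Fang(2017)]{BF}
Beare, B. K. and Fang, Z. (2017). Weak convergence of the least concave
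majorant of estimators for a concave distribution function.
\emph{Electron. J. Stat.} \textbf{11} 3841--3870.

\bibitem[Beare and Moon(2015)]{BM}
Beare, B. K. and Moon, J.-M. (2015). Nonparametric tests of density
ratio ordering. \emph{Econometric Theory} \textbf{31} 471--492.

\bibitem[Carolan and Dykstra(1999)]{CD}
Carolan, C. and Dykstra, R. (1999). Asymptotic behavior of the Grenander
estimator at density flat regions. \emph{Canad. J. Statist.}
\textbf{27} 557--566.

\bibitem[Grenander(1956)]{Grenander}
Grenander, U. (1956). On the theory of mortality measurement. II.
\emph{Skand. Aktuarietidskr.} \textbf{39} 125--153.

\bibitem[Groeneboom(1983)]{Groeneboom}
Groeneboom, P. (1983). The concave majorant of Brownian motion.
\emph{Ann. Probab.} \textbf{11} 1016--1027.

\bibitem[Groeneboom, Hooghiemstra and Lopuha\"a(1999)]{GHL}
Groeneboom, P., Hooghiemstra, G. and Lopuha\"a, H. P. (1999). Asymptotic
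normality of the $L_1$ error of the Grenander estimator.
\emph{Ann. Statist.} \textbf{27} 1316--1347.

\bibitem[Jankowski(2014)]{J}
Jankowski, H. (2014). Convergence of linear functionals of the Grenander
estimator under misspecification. \emph{Ann. Statist.} \textbf{42}
625--653. arXiv:1207.6614.

\bibitem[Kiefer and Wolfowitz(1976)]{KW}
Kiefer, J. and Wolfowitz, J. (1976). Asymptotically minimax estimation
of concave and convex distribution functions.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{34} 73--85.

\bibitem[Marshall(1970)]{Marshall}
Marshall, A. W. (1970). Discussion of Barlow and van Zwet's paper. In
\emph{Nonparametric Techniques in Statistical Inference} (M. L. Puri,
ed.) 174--176. Cambridge Univ. Press.

\bibitem[Mukherjee and Sen(2019)]{MS}
Mukherjee, R. and Sen, B. (2019). On efficiency of the plug-in principle
for estimating smooth integrated functionals of a nonincreasing density.
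\emph{Electron. J. Stat.} \textbf{13} 4416--4448. arXiv:1808.07915.

\bibitem[Patilea(2001)]{Patilea}
Patilea, V. (2001). Convex models, MLE and misspecification.
\emph{Ann. Statist.} \textbf{29} 94--123.

\bibitem[Prakasa Rao(1969)]{Rao}
Prakasa Rao, B. L. S. (1969). Estimation of a unimodal density.
\emph{Sankhy\=a Ser. A} \textbf{31} 23--36.

\bibitem[Shapiro(1991)]{Shapiro}
Shapiro, A. (1991). Asymptotic analysis of stochastic programs.
\emph{Ann. Oper. Res.} \textbf{30} 169--186.

\bibitem[Shorack and Wellner(1986)]{SW}
Shorack, G. R. and Wellner, J. A. (1986). \emph{Empirical Processes with
Applications to Statistics}. Wiley, New York.

\bibitem[S\"ohl(2015)]{Sohl}
S\"ohl, J. (2015). Uniform central limit theorems for the Grenander
estimator. \emph{Electron. J. Stat.} \textbf{9} 1404--1423.

\bibitem[Zhang(2002)]{Zhang}
Zhang, C.-H. (2002). Risk bounds in isotonic regression.
\emph{Ann. Statist.} \textbf{30} 528--555.

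\end{thebibliography}
\end{document}
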